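# The Cost of Local State Information in Broadcast Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-receiver broadcast channels with i.i.d. states in which the transmitter learns all past states and outputs, while each receiver sees only its own. The known optimal feedback schemes require each receiver to know the other's state as well, and the known converses grant this knowledge for free. We prove converses that charge for it.

For the Rayleigh-fading channel with $M$ transmit antennas and $N_1\ge N_2$ receive antennas, the degrees of freedom satisfy $d_1/N_1+d_2/(2N_2)\le 1$. When $N_1\ge 2N_2$, this determines the sum degrees of freedom: they equal $\min\{M,N_1\}$, exactly as without feedback. With global state knowledge at the receivers they are strictly larger whenever $M>N_1$.

For the packet erasure channel with independent erasures of unequal probabilities in $(0,1)$, we show that the Georgiadis–Tassiulas region is not achievable for any packet length. The smallest possible overhead, in bits per packet, lies between two positive constants that do not depend on the packet length. The result also covers correlated erasures under a mild support condition.

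## I. Introduction

Feedback can enlarge the capacity region of a memoryless broadcast channel (BC) [1], [2]. The transmitter learns what each receiver has overheard and then sends signals that serve both at once. Two models in which this gain is known exactly are the fading multi-antenna (MIMO) BC with delayed channel state information [3], [4] and the packet erasure BC with acknowledgements [5]–[7].

Both results assume *global state information*: each receiver knows the fading coefficients or erasures of the other. The schemes need this to interpret the retransmissions. A receiver, however, can measure only its own channel. We call this *local state information*. It is the standard model of a BC with feedback, in which each decoder sees its own output and nothing else.

The usual remedy is to send the missing states over the BC itself. Maddah-Ali and Tse [3] amortize this cost over a coherence block. For erasures, Gatzianas, Georgiadis and Tassiulas [6] use headers and come within one bit per packet of the global region for long packets. These are costs of particular schemes. The converses in [3]–[7] reveal one receiver's observation to the other, as in [2], and so cannot distinguish local from global information. To our knowledge, it has remained open whether any loss is necessary.

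A different line of work restricts the knowledge of the *transmitter*. The closest results there are the aligned-images bound of Davoodi and Jafar [8] and its uses with delayed feedback [9]; see also [10] for linear schemes. In our problem the transmitter knows the entire past, and only the receivers are restricted.

We show that a loss is necessary when the receivers have different strengths. The weaker receiver decodes its message and can therefore partly predict the input. If the transmitted signals reveal little about the states, then part of the stronger receiver's observation is as informative as the weaker receiver's. That part predicts the rest, so the stronger receiver's output cannot have full entropy. If the signals do reveal the states, they spend rate on doing so. Our bounds quantify these two alternatives.

### A. Contributions

1. Lemma 1 compares the entropies of two fading observations when the fading may be correlated with the input. The penalty is linear in a relative entropy.
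2. Theorem 1 gives a new outer bound for the MIMO BC. Corollary 1 deduces the exact sum degrees of freedom (DoF) for $N_1\ge2N_2$. Corollary 2 shows a strict DoF loss for a larger set of antenna numbers.
3. Theorem 2 gives a new outer bound for the erasure BC. Corollary 3 shows that the optimal overhead is $\Theta(1)$ bits per packet.

The converses apply to all codes, linear or not. We do not determine the full regions, and our bounds give no improvement for statistically identical receivers.

### B. Organization

Section II treats the MIMO BC and Section III the erasure BC. Section IV concludes the paper. The longer proofs are in the appendices.

### C. Notation

We write $X^n=(X_1,\dots,X_n)$, $X_t^n=(X_t,\dots,X_n)$, and $\bar k=3-k$. Entropy, binary entropy, differential entropy and relative entropy are $H$, $H_{\rm b}$, $h$ and $D$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. Logarithms are natural for the MIMO BC and binary for the erasure BC. The symbol $\epsilon_n$ denotes a sequence that vanishes as $n\to\infty$ and may change from line to line.

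## II. The Fading MIMO Broadcast Channel

### A. System Model

The transmitter has $M$ antennas and Receiver $k$ has $N_k$ antennas, where $N_1\ge N_2$. At time $t$,
$$
Y_{k,t}=\mathsf H_{k,t}X_t+Z_{k,t},\qquad k=1,2 .
$$
All entries of the matrices $\mathsf H_{k,t}\in\mathbb C^{N_k\times M}$ and of the noises $Z_{k,t}$ are i.i.d. $\mathcal{CN}(0,1)$. Receiver $k$ observes $O_{k,t}:=(\mathsf H_{k,t},Y_{k,t})$.

A $(2^{nR_1},2^{nR_2},n)$ code, with rates converted to nats in this section, consists of

1. independent uniform messages $W_1,W_2$ of rates $R_1,R_2$;
2. encoders $X_t=f_t(W_1,W_2,O_1^{t-1},O_2^{t-1})$ such that $P_t:=\mathbb E\|X_t\|^2$ satisfies $\frac1n\sum_tP_t\le P$;
3. decoders $\hat W_k=g_k(O_k^n)$, for $k=1,2$.

The encoder thus has both delayed state information and output feedback.

**Definition 1.** A rate pair is *achievable* if some sequence of codes with these rates has vanishing error probability. A DoF pair $(d_1,d_2)$ is achievable if there are achievable rates with $R_k(P)/\log P\to d_k$ as $P\to\infty$. The *sum DoF* is the supremum of $d_1+d_2$.

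Let $M_0:=\min\{M,N_1+N_2\}$. With global state information, the DoF region is [4, Theorem 2]
$$
\frac{d_1}{M_0}+\frac{d_2}{\min\{M,N_2\}}\le1,\qquad
\frac{d_1}{\min\{M,N_1\}}+\frac{d_2}{M_0}\le1 . \tag{1}
$$
As noted in [4], it remains an outer bound with output feedback. If $M>N_1$, the two lines meet at a point with $d_2>0$ and $d_1+d_2>N_1$.

### B. Outer Bound and Sum Degrees of Freedom

We first state the comparison lemma. For $x\in\mathbb C^M$, let $\Gamma_x$ be the law of $(\mathsf G,\mathsf Gx+Z)$, where $\mathsf G\in\mathbb C^{N\times M}$ and $Z\in\mathbb C^N$ have i.i.d. $\mathcal{CN}(0,1)$ entries.

**Lemma 1.** Let $P\ge16$ and $m:=\lceil\log_2P\rceil$. Consider jointly distributed $C$, $X\in\mathbb C^M$, $\mathsf H,\mathsf H'\in\mathbb C^{N\times M}$ and $Y,Y'\in\mathbb C^N$. Assume that each of $\mathsf H,\mathsf H'$ has the law of $\mathsf G$, that $\mathsf H'$ is a function of $C$, and that
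$$
\mathbb E\,D\big(P_{\mathsf H,Y|C,X}\,\big\|\,\Gamma_X\big)\le\kappa .
$$
If the entropies below are finite, then
$$
h(Y'|C)+h(\mathsf H)-h(\mathsf H,Y|C)\le 2\kappa+\frac2m\,\mathbb E\|Y'-\mathsf H'X\|^2+\frac{\mathbb E\|Y'\|^2}{P}+c_1\log m, \tag{2}
$$
where $c_1$ depends only on $M$ and $N$.

*Proof:* See Appendix A. ∎

For $\kappa=0$, the lemma says that an observation through independent fading has nearly the largest entropy. This is the principle behind the aligned-images bound [8]. We need positive $\kappa$ because we condition on future outputs, which feedback makes dependent on the present fading. The proof uses a multiscale quantity modelled on the dimension profiles of Falconer and Howroyd [11].

**Theorem 1.** There is a constant $c=c(M,N_1,N_2)$ such that, for $P\ge16$, every achievable rate pair satisfies
$$
\frac{R_1}{N_1}+\frac{R_2}{2N_2}\le\log P+c\log\log P .
$$
In particular, every achievable DoF pair satisfies
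$$
\frac{d_1}{N_1}+\frac{d_2}{2N_2}\le1. \tag{3}
$$

*Proof:* See Appendix B. ∎

**Corollary 1.** If $N_1\ge2N_2$, the sum DoF with local state information equal $\min\{M,N_1\}$.

*Proof:* Inequality (3) gives $d_1+d_2\le N_1$, and (1) gives $d_1+d_2\le M$. Serving only Receiver 1 achieves $\min\{M,N_1\}$ without feedback [12]. ∎

**Corollary 2.** If $N_1>N_2$ and $M>\max\{N_1,2N_2\}$, then no point with $d_2>0$ on the edge $d_1/N_1+d_2/M_0=1$ of (1) is achievable. This includes the point of largest sum DoF.

*Proof:* Here $M_0>2N_2$, so these points violate (3). ∎

**Remark 1.** The proof of Theorem 1 allows Receiver 2 to know $\mathsf H_1^n$. The loss is therefore caused by the stronger receiver's ignorance alone.

### C. Examples

*1) $(M,N_1,N_2)=(3,2,1)$:* With global state information, the pair $(12/7,3/7)$ is achievable and the sum DoF are $15/7$. With local state information they are exactly $2$. Feedback of all states and outputs then adds nothing to the sum DoF.

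*2) $(M,N_1,N_2)=(5,3,2)$:* The global sum DoF are $65/19\approx3.42$. Combining (3) with the first constraint of (1) shows that the local sum DoF lie between $3$ and $23/7\approx3.29$.

## III. The Packet Erasure Broadcast Channel

### A. System Model

The input is a packet $X_t\in\{0,1\}^L$, where $L\ge1$. The states $S_t=(S_{1,t},S_{2,t})\in\{0,1\}^2$ are i.i.d., with $\pi_{ij}:=\Pr[S_t=(i,j)]$. Receiver $k$ observes $Y_{k,t}=X_t$ if $S_{k,t}=1$, and $Y_{k,t}={?}$ otherwise. The reception probabilities are
$$
\delta_1:=\pi_{10}+\pi_{11},\qquad \delta_2:=\pi_{01}+\pi_{11},\qquad \delta:=\pi_{10}+\pi_{01}+\pi_{11}.
$$
Codes are as in Section II-A, with $O_{k,t}=Y_{k,t}$ and no power constraint. The capacity region $\mathcal C$ is the closure of the set of achievable rate pairs.

For a rate pair, define the two gaps
$$
\Delta_k:=L-\frac{R_k}{\delta_k}-\frac{R_{\bar k}}{\delta},\qquad k=1,2 .
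$$
If both decoders know $S^n$, the capacity region is $\{\Delta_1\ge0,\ \Delta_2\ge0\}$ [5]–[7]. Its corner point, where both gaps vanish, is
$$
R_k^*=L\,\frac{\delta\,\delta_k(\delta-\delta_{\bar k})}{\delta^2-\delta_1\delta_2},\qquad k=1,2.
$$

Throughout this section we assume
$$
\delta_1>\delta_2,\qquad \pi_{01}>0,\qquad \pi_{11}>0. \tag{4}
$$
This holds for independent erasures whenever $0<\delta_2<\delta_1<1$. The condition $\pi_{01}>0$ only excludes physically degraded channels, for which feedback is useless [13].

### B. Outer Bound on the Capacity Region

Let $E_t:=\max\{S_{1,t},S_{2,t}\}$. Define the pooled output $V_t:=X_t$ if $E_t=1$, and $V_t:={?}$ otherwise. For a given code, put
$$
\alpha_k:=\frac1n\sum_{t=1}^nI\big(X_t;Y_{\bar k}^{t-1}\,\big|\,W_k,Y_k^{t-1}\big).
$$
The next lemma shows that if both $\alpha_k$ are small, the pooled output says little about which receiver obtained which packet.

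**Lemma 2.** For every code, one can construct states $\tilde S^n$, jointly with the other variables, such that:

i) given $V^n$, the $\tilde S_t$ are independent and $\tilde S_t$ has the conditional law of $S_t$ given $E_t$;

ii) $\displaystyle\frac1n\sum_t\Pr[\tilde S_t\ne S_t]\le\frac{\delta_1}{\pi_{11}}\big(\sqrt{\alpha_1}+\sqrt{\alpha_2}\big)$.

*Proof:* See Appendix C. ∎

**Theorem 2.** Every pair in $\mathcal C$ satisfies $\Delta_1,\Delta_2\ge0$ and
$$
\frac{\delta_1-\delta_2}{\delta_2}\,R_2\le\delta_1\Delta_1+4\sqrt\tau+(2L+1)\tau,
\qquad
\tau:=\frac{\delta_1}{\pi_{11}}\big(\sqrt{\Delta_1}+\sqrt{\Delta_2}\big). \tag{5}
$$

*Proof:* See Appendix D. ∎

At the corner point, the right side of (5) is zero and the left side is positive. Hence $\mathcal C$ is strictly smaller than the global region for every $L$, including the binary case $L=1$.

### C. The Necessary Overhead

We measure the loss in bits per packet by
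$$
\omega(L):=\min\big\{\omega\in[0,L]:\ (1-\omega/L)(R_1^*,R_2^*)\in\mathcal C\big\}.
$$

**Corollary 3.** Let $\sigma:=(\delta_1-\delta_2)\,\delta\,\pi_{01}/(\delta^2-\delta_1\delta_2)$, which is positive. For every $L\ge1$,
$$
\left(\frac{\sigma^2\pi_{11}}{128\,\delta_1}\right)^{2}\le\omega(L)\le\frac{H(S_t)}{\delta_2}.
$$

*Proof:* The upper bound follows from the usual state-forwarding scheme (cf. [6]). Run a code for global state information for $n$ slots. Then send $S^n$ as a common message, which takes $nH(S_t)/(\delta_2L)+o(n)$ further slots. This scales the rates by $\delta_2L/(\delta_2L+H(S_t))$.

For the lower bound, apply (5) to $(1-\omega/L)(R_1^*,R_2^*)$ with $\omega=\omega(L)$. Both gaps equal $\omega$, so $\tau=2\delta_1\sqrt\omega/\pi_{11}$ and $\omega\le\tau^2/4$. The left side of (5) is $\sigma(L-\omega)$, and $\sigma\le1$ because $R_2^*\le\delta_2L$. Dividing by $L$ gives
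$$
\sigma\le2\omega+4\sqrt\tau+3\tau .
$$
If $\tau\le1$, the right side is at most $8\sqrt\tau$. Thus $\tau\ge\sigma^2/64$ in all cases, which is the claim. ∎

The lower constant is small and has not been optimized. It is independent of $L$, so the bounded overhead of header-based schemes has the optimal order.

## IV. Conclusion

We proved that the known feedback gains of MIMO and erasure BCs depend on the receivers knowing each other's states. Without this knowledge, the whole gain in sum DoF disappears when one receiver has at least twice as many antennas as the other. On the erasure BC, under condition (4), a constant number of bits per packet is lost.

The full regions remain open, as does the exact erasure overhead. Our method needs a stronger receiver that can imitate a weaker one, so identical receivers call for another argument. Block fading is a further natural extension.

## Appendix A: Proof of Lemma 1

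Let $\nu$ be the conditional law of $X$ given $C$. For $j=0,\dots,m$, partition $\mathbb C^M=\mathbb R^{2M}$ into a grid of cubes of side $2^j$, and let $Q_j(x)$ be the cube containing $x$. Define
$$
\psi(x):=\max\Big\{P^{-N},\ \max_{0\le j\le m}4^{-Nj}\,\nu(Q_j(x))\Big\}\in[P^{-N},1].
$$
This function depends on $C$. Write $\varphi_v(y):=(\pi v)^{-N}e^{-\|y\|^2/v}$.

*1) Upper bound on $h(Y'|C)$:* Let $z_Q$ be the centre of a cube $Q$. Given $C$, consider the density
$$
p(y):=\frac1{m+2}\Big[\varphi_P(y)+\sum_{j=0}^m\ \sum_{Q\text{ of side }2^j}\nu(Q)\,\varphi_{m4^j}(y-\mathsf H'z_Q)\Big].
$$
For $Q=Q_j(X)$ we have $\|X-z_Q\|^2\le M4^j/2$, and hence
$$
\|Y'-\mathsf H'z_Q\|^2\le2\|Y'-\mathsf H'X\|^2+M4^j\|\mathsf H'\|^2 .
$$
Keeping only the term that attains the maximum in $\psi(X)$ gives
$$
p(Y')\ge\frac{\psi(X)}{(m+2)(\pi m)^N}\exp\Big(-\frac{2\|Y'-\mathsf H'X\|^2+M\|\mathsf H'\|^2}{m}-\frac{\|Y'\|^2}{P}\Big).
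$$
Since $h(Y'|C)\le-\mathbb E\log p(Y')$ and $\mathbb E\|\mathsf H'\|^2=NM$,
$$
h(Y'|C)\le-\mathbb E\log\psi(X)+\frac2m\mathbb E\|Y'-\mathsf H'X\|^2+\frac{\mathbb E\|Y'\|^2}{P}+O(\log m). \tag{6}
$$
Here and below, the implied constant depends only on $M$ and $N$.

*2) Lower bound on $h(\mathsf H,Y|C)$:* Let $\gamma$ be the density of $\mathsf G$, and put
$$
w(\mathsf g,y):=\int\varphi_1(y-\mathsf gx')\,\nu(dx').
$$
Then $\gamma w$ is the density of $\int\Gamma_{x'}\,\nu(dx')$. By convexity of relative entropy, $\mathbb E\,D(P_{\mathsf H,Y|C}\|\gamma w)\le\kappa$. Because $\mathbb E\log\gamma(\mathsf H)=-h(\mathsf H)$, this reads
$$
h(\mathsf H)-h(\mathsf H,Y|C)\le\kappa+\mathbb E\log w(\mathsf H,Y). \tag{7}
$$
The Donsker–Varadhan inequality states that $\mathbb E_{\mu}f\le D(\mu\|\mu')+\log\mathbb E_{\mu'}e^f$. Applied conditionally on $(C,X)$, it gives
$$
\mathbb E\log w(\mathsf H,Y)\le\kappa+\mathbb E\log\int w\,d\Gamma_X . \tag{8}
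$$

The vector $\mathsf G(x-x')+Z$ is $\mathcal{CN}(0,(1+\|x-x'\|^2)I)$. Therefore
$$
\int w\,d\Gamma_x=\pi^{-N}\int(2+\|x-x'\|^2)^{-N}\,\nu(dx').
$$
Let $Q_j^+(x)$ be the union of $Q_j(x)$ and its neighbours, $9^M$ cubes in all. It contains the ball of radius $2^j$ around $x$. Split the integral according to whether $\|x-x'\|$ is at most $1$, lies in $(2^{j-1},2^j]$ for some $1\le j\le m$, or exceeds $2^m$. For $\nu$-almost every $x$, this yields
$$
\int w\,d\Gamma_x\le P^{-N}+4^N\sum_{j=0}^m4^{-Nj}\nu(Q_j^+(x))
\le\psi(x)\Big[1+4^N\sum_{j=0}^m\frac{\nu(Q_j^+(x))}{\nu(Q_j(x))}\Big].
$$
Each ratio has $\nu$-mean at most $\sum_Q\nu(Q^+)=9^M$. By Jensen's inequality, (7) and (8),
$$
h(\mathsf H)-h(\mathsf H,Y|C)\le2\kappa+\mathbb E\log\psi(X)+O(\log m). \tag{9}
$$
Adding (6) and (9) proves (2). ∎

## Appendix B: Proof of Theorem 1

Fix a sequence of codes with vanishing error probability. We allow decoder 2 to use $\mathsf H_1^n$. Put
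$$
\rho:=N_1/N_2,\qquad \ell:=\log(1+P),\qquad \eta:=\log(\pi e),\qquad \theta:=h(\mathsf H_{2,t}).
$$
The vector $(O_1^n,O_2^n)$ has finite second moments and finite entropy, also given the messages. The same then holds for its subvectors, so all entropies below are finite.

We use the statistical equivalence of antennas [4]. Let $O^{(1)},O^{(2)},\dots$ be single-antenna observations of $X_t$, each consisting of a fading row and its output. Let $U$ be such that their fading and noise are independent of $(U,X_t)$. By exchangeability, and because conditioning reduces entropy,
$$
I\big(X_t;O^{(j)}\,\big|\,U,O^{(1)},\dots,O^{(j-1)}\big)\ \text{ is nonincreasing in } j. \tag{10}
$$

*1) Rate bounds:* Define
$$
a_t:=I(X_t;O_{1,t}|W_1,O_1^{t-1}),\qquad b_t:=I(X_t;O_{2,t}|W_2,\mathsf H_1^{t-1},O_2^{t-1}),
$$
with sums $a:=\sum_ta_t$ and $b:=\sum_tb_t$. Define also
$$
u_1:=h(Y_1^n|\mathsf H_1^n)-nN_1\eta,\qquad u_2:=h(O_2^n|\mathsf H_1^n)-n(\theta+N_2\eta).
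$$
The power constraint gives $u_k\le nN_k\ell$.

The chain rule gives $I(W_1;O_1^n)=u_1-a$. It also gives $I(W_2;O_2^n|\mathsf H_1^n)=u_2-b$, since $\mathsf H_{1,t},\dots,\mathsf H_{1,n}$ are independent of $(W_2,\mathsf H_1^{t-1},O_2^t)$. By Fano's inequality,
$$
nR_1\le u_1-a+n\epsilon_n,\qquad nR_2\le u_2-b+n\epsilon_n. \tag{11}
$$

*2) Dependence on the future:* Let
$$
A_t:=(W_1,O_1^t),\qquad F_t:=(W_1,O_1^n,O_2^{t-1}),\qquad \kappa_t:=I(O_{2,t};F_t|A_t).
$$
Then
$$
\sum_t\kappa_t=\sum_th(O_{2,t}|A_t)-h(O_2^n|W_1,O_1^n).
$$
By (10), $I(X_t;O_{2,t}|A_t)\le a_t/\rho$, so $h(O_{2,t}|A_t)\le a_t/\rho+\theta+N_2\eta$. Moreover,
$$
\begin{aligned}
h(O_2^n|W_1,O_1^n)&=I(W_2;O_1^n,O_2^n|W_1)+h(O_1^n,O_2^n|W_1,W_2)-h(O_1^n|W_1)\\
&\ge nR_2-n\epsilon_n+n(\theta+N_2\eta)-a .
\end{aligned}
$$
Hence
$$
\sum_t\kappa_t\le(1+1/\rho)\,a-nR_2+n\epsilon_n. \tag{12}
$$

*3) Exchanging one observation:* Let $Y_t'$ be the first $N_2$ entries of $Y_{1,t}$, with fading rows $\mathsf H_t'$. Let $Y_t''$ be the remaining entries. Put
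$$
C_t:=\big(\mathsf H_1^n,\ (Y'')^n,\ O_2^{t-1},\ (Y')_{t+1}^n\big),
$$
which is a function of $F_t$.

We define two laws for a triple $(F_t,\tilde X,O)$, using $\Gamma_x$ with $N=N_2$.

- Under $\mathbb Q$, the variable $F_t$ has its true law. Given $F_t$, draw $\tilde X$ from the true conditional law of $X_t$ given $A_t$. Given $(F_t,\tilde X)$, draw $O$ from $\Gamma_{\tilde X}$.
- Under $\tilde{\mathbb P}$, the pair $(F_t,O)$ has the true law of $(F_t,O_{2,t})$. Given this pair, $\tilde X$ has the same conditional law as under $\mathbb Q$.

The fading and noise of $O_{2,t}$ are independent of $(A_t,X_t)$. So the $\mathbb Q$-law of $O$ given $F_t$ is the true law of $O_{2,t}$ given $A_t$, and therefore $D(\tilde{\mathbb P}\|\mathbb Q)=\kappa_t$. The chain rule and convexity now give
$$
\mathbb E_{\tilde{\mathbb P}}\,D\big(\tilde{\mathbb P}_{O|C_t,\tilde X}\,\big\|\,\Gamma_{\tilde X}\big)\le\kappa_t .
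$$

Under $\mathbb Q$, the pair $(A_t,\tilde X)$ has the law of $(A_t,X_t)$. Thus $Y_t'-\mathsf H_t'\tilde X$ is $\mathcal{CN}(0,I)$ under $\mathbb Q$, and the Donsker–Varadhan inequality gives
$$
\tfrac12\,\mathbb E_{\tilde{\mathbb P}}\|Y_t'-\mathsf H_t'\tilde X\|^2\le\kappa_t+N_2\log2 .
$$
Apply Lemma 1 under $\tilde{\mathbb P}$, with $C=C_t$, $X=\tilde X$ and $(\mathsf H,Y)=O$. The entropies in (2) do not involve $\tilde X$, so they take their true values. With $\lambda:=2+4/m$, we obtain
$$
h(Y_t'|C_t)+\theta-h(O_{2,t}|C_t)\le\lambda\kappa_t+\frac{4N_2}m+\frac{N_2(1+P_t)}P+c_1\log m. \tag{13}
$$

*4) Exchanging all observations:* The differences in (13) telescope, as in the Csiszár–Körner sum identity [14]:
$$
\sum_t\big[h(Y_t'|C_t)-h(O_{2,t}|C_t)\big]=h(Y_1^n|\mathsf H_1^n)-h\big((Y'')^n,O_2^n\,\big|\,\mathsf H_1^n\big).
$$
By Fano's inequality at Receiver 2, followed by (10),
$$
\begin{aligned}
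h\big((Y'')^n\,\big|\,\mathsf H_1^n,O_2^n\big)&\le\sum_th(Y_t''|W_2,\mathsf H_1^t,O_2^t)+n\epsilon_n\\
&\le(\rho-1)\,b+n(N_1-N_2)\eta+n\epsilon_n .
\end{aligned}
$$
Summing (13) therefore gives
$$
u_1\le u_2+(\rho-1)\,b+\lambda\sum_t\kappa_t+nc_2\log m+n\epsilon_n, \tag{14}
$$
where $c_2$ depends only on the antenna numbers.

*5) Combining the bounds:* Put $\Lambda:=N_1\ell-R_1$. From (11) and $u_k\le nN_k\ell$,
$$
a\le n\Lambda+n\epsilon_n,\qquad u_2+(\rho-1)b\le nN_1\ell-(\rho-1)nR_2+n\epsilon_n .
$$
Insert the second bound, (12), and $u_1\ge nR_1+a-n\epsilon_n$ into (14):
$$
(\rho-1+\lambda)R_2\le\Lambda+\big[\lambda(1+1/\rho)-1\big]\frac an+c_2\log m+\epsilon_n .
$$
The bracket is positive. Using the bound on $a$ and letting $n\to\infty$,
$$
(\rho-1+\lambda)R_2\le\lambda(1+1/\rho)\Lambda+c_2\log m .
$$
Since $\lambda=2+4/m$ and $0\le\Lambda\le N_1m$, it follows that
$$
(\rho+1)R_2\le2(1+1/\rho)\Lambda+8N_1+c_2\log m .
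$$
Dividing by $2(\rho+1)N_2$ gives $R_2/(2N_2)\le\ell-R_1/N_1+O(\log m)$, which proves the theorem. ∎

## Appendix C: Proof of Lemma 2

Put $e_k:=\frac1n\sum_tH(X_t|W_k,Y_k^{t-1})$. The pair $(V_t,S_t)$ is equivalent to $(Y_{1,t},Y_{2,t})$, and $S_t$ is independent of $X_t$, the messages and the past. Hence
$$
H(V^n,S^n|W_1)=nH(S_t)+n\delta(e_1-\alpha_1).
$$
Since $Y_1^{t-1}$ is a function of $(V^{t-1},S_1^{t-1})$,
$$
H(V^n,S_1^n|W_1)\le nH(S_{1,t},E_t)+n\delta e_1 .
$$
Subtracting gives $H(S_2^n|W_1,V^n,S_1^n)\ge nH(S_{2,t}|S_{1,t},E_t)-n\delta\alpha_1$. The left side is at most $\sum_tH(S_{2,t}|S_{1,t},V^n,S^{t-1})$. The same argument applies with the receivers exchanged, so
$$
\frac1n\sum_tI\big(S_{\bar k,t};V^n,S^{t-1}\,\big|\,S_{k,t},E_t\big)\le\delta\alpha_k,\qquad k=1,2. \tag{15}
$$

On the event $E_t=1$, let $r=(r_{10},r_{01},r_{11})$ be the conditional law of $S_t$ given $(V^n,S^{t-1})$. Let $\bar\pi:=(\pi_{10},\pi_{01},\pi_{11})/\delta$, and define
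$$
x_{1,t}:=\frac{\pi_{10}r_{11}-\pi_{11}r_{10}}{\delta_1},\qquad x_{2,t}:=\frac{\pi_{01}r_{11}-\pi_{11}r_{01}}{\delta_2}.
$$
Set both to zero when $E_t=0$.

For $k=1$, the $t$-th term in (15) equals the expectation of
$$
E_t\,(r_{10}+r_{11})\,D\Big(\mathrm{Ber}\big(\tfrac{r_{11}}{r_{10}+r_{11}}\big)\,\Big\|\,\mathrm{Ber}\big(\tfrac{\pi_{11}}{\delta_1}\big)\Big).
$$
The two parameters differ by $x_{1,t}/(r_{10}+r_{11})$. By Pinsker's inequality, this expression is at least $x_{1,t}^2$. The case $k=2$ is symmetric. The Cauchy–Schwarz inequality then gives
$$
\frac1n\sum_t\mathbb E|x_{k,t}|\le\sqrt{\alpha_k},\qquad k=1,2. \tag{16}
$$

Put $\mu_k:=\delta_kx_{k,t}/\pi_{11}$ and $s:=r_{11}/\pi_{11}$. Then
$$
r=(s\pi_{10}-\mu_1,\ s\pi_{01}-\mu_2,\ s\pi_{11}),
$$
and normalization forces $s\delta=1+\mu_1+\mu_2$. Therefore
$$
r-\bar\pi=\mu_1\big(\bar\pi-(1,0,0)\big)+\mu_2\big(\bar\pi-(0,1,0)\big).
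$$
The total variation distance between $r$ and $\bar\pi$ is thus at most $|\mu_1|+|\mu_2|$.

We now use Marton's sequential coupling [15]. If $E_t=0$, set $\tilde S_t=(0,0)$. Otherwise, draw $\tilde S_t$ from $(V^n,S^t)$ and fresh randomness according to a maximal coupling of $r$ and $\bar\pi$. Given $(V^n,S^{t-1},\tilde S^{t-1})$, the state $S_t$ has law $r$, so $\tilde S_t$ has law $\bar\pi$. This proves i). Property ii) follows from (16) and $\delta_2<\delta_1$. ∎

## Appendix D: Proof of Theorem 2

Fix a sequence of codes with vanishing error probability. Keep $e_k$ from Appendix C, and put $v_k:=\frac1n\sum_tH(X_t|Y_k^{t-1})\le L$.

*1) Rate bounds:* The chain rule gives
$$
H(Y_k^n)=nH_{\rm b}(\delta_k)+n\delta_kv_k. \tag{17}
$$
It also gives $I(W_k;Y_k^n)=n\delta_k(v_k-e_k)$ and $I(W_{\bar k};Y_1^n,Y_2^n|W_k)\le n\delta(e_k-\alpha_k)$. By Fano's inequality,
$$
R_k\le\delta_k(v_k-e_k)+\epsilon_n,\qquad R_{\bar k}\le\delta(e_k-\alpha_k)+\epsilon_n .
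$$
Consequently,
$$
(L-v_k)+\alpha_k\le\Delta_k+\epsilon_n,\qquad e_2\le L-R_2/\delta_2+\epsilon_n. \tag{18}
$$
In particular, $\Delta_k\ge0$. Take $\tilde S^n$ from Lemma 2. By (18), it differs from $S^n$ in an expected fraction at most $\tau+\epsilon_n$ of the positions.

*2) An augmented weak receiver:* Let $B_t$ be i.i.d. Bernoulli with parameter $(\delta_1-\delta_2)/\pi_{10}$, independent of everything else. Set $U_t:=V_t$ if $S_{2,t}=1$, or if $S_t=(1,0)$ and $B_t=1$. Set $U_t:={?}$ otherwise. Thus $U_t$ is unerased with probability $\delta_1$.

Let $T_t:=(U_t,S_{2,t})$, which determines $Y_{2,t}$. Given $S_{2,t}=0$, the symbol $U_t$ is unerased with probability $(\delta_1-\delta_2)/(1-\delta_2)$, independently of $X_t$, the messages and the past. By Fano's inequality at Receiver 2,
$$
\begin{aligned}
H(T^n)&\le H(Y_2^n)+\sum_tH(T_t|W_2,Y_2^t)+n\epsilon_n\\
&\le n\Big[H_{\rm b}(\delta_2)+\delta_2L+(1-\delta_2)H_{\rm b}\big(\tfrac{\delta_1-\delta_2}{1-\delta_2}\big)+(\delta_1-\delta_2)e_2+\epsilon_n\Big]\\
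&=n\Big[H_{\rm b}(\delta_1)+\delta_1H_{\rm b}\big(\tfrac{\delta_2}{\delta_1}\big)+\delta_2L+(\delta_1-\delta_2)e_2+\epsilon_n\Big].
\end{aligned} \tag{19}
$$
The last step expands the entropy of $(\delta_2,\delta_1-\delta_2,1-\delta_1)$ in two ways.

*3) Comparison with the strong receiver:* Define $\tilde Y_{1,t}$, $\tilde U_t$ and $\tilde T_t$ from $(V_t,\tilde S_t,B_t)$ by the same rules as their counterparts without tildes.

By Lemma 2 i), each of $\tilde Y_1^n$ and $\tilde U^n$ is obtained by keeping the unerased symbols of $V^n$ independently with probability $\delta_1/\delta$. They therefore have the same law. Given $\tilde U^n$, the $\tilde S_{2,t}$ are independent. They are Bernoulli with parameter $\delta_2/\delta_1$ at the unerased positions and zero elsewhere. Hence
$$
H(\tilde T^n)=H(\tilde Y_1^n)+n\delta_1H_{\rm b}(\delta_2/\delta_1). \tag{20}
$$

Whenever $\tilde S_t=S_t$, we have $\tilde Y_{1,t}=Y_{1,t}$ and $\tilde T_t=T_t$. These variables take $2^L+1$ and $2^{L+1}+1$ values, respectively. Apply Fano's inequality at each position, together with $H_{\rm b}(p)\le2\sqrt p$ and concavity:
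$$
\begin{aligned}
H(Y_1^n)&\le H(\tilde Y_1^n)+n\big(2\sqrt\tau+L\tau+\epsilon_n\big),\\
H(\tilde T^n)&\le H(T^n)+n\big(2\sqrt\tau+(L+1)\tau+\epsilon_n\big).
\end{aligned} \tag{21}
$$

Combining (17) and (19)–(21) gives
$$
\delta_1v_1\le\delta_2L+(\delta_1-\delta_2)e_2+4\sqrt\tau+(2L+1)\tau+\epsilon_n .
$$
Insert $v_1\ge L-\Delta_1-\epsilon_n$ and the bound on $e_2$ from (18), and let $n\to\infty$. This proves (5) for achievable pairs, and by continuity for all of $\mathcal C$. ∎
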